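\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{ON DEFECT FORMATION AT AND BELOW THE THRESHOLD VELOCITY OF A PROPAGATING SECOND-ORDER TRANSITION.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a second-order transition is driven by a moving front, defect formation is suppressed below a threshold velocity. We solve this problem on the lattice for a linear front in the quantum Ising chain and its free-fermion relatives. The threshold is the largest phase velocity of the pairing amplitude, and it can exceed the speed of sound. In the Ising chain the existing theory gives no defects at or below threshold. We find that at threshold the density is $1/(6\pi\tau_Q)$, in place of the Kibble--Zurek law $\tau_Q^{-1/2}$. Below threshold it is exponentially small, with an exponent and a prefactor which we calculate.
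\end{abstract}

\bigskip
\centerline{\bf 1. Introduction.}

The number of defects left by a symmetry-breaking transition matters both for the early universe and for the laboratory \cite{Kibble,Zurek}. It has been measured in superfluid $^3$He \cite{He3}, and more recently in Ising chains driven through a quantum critical point \cite{King}. In the second setting the defects are errors, and one wants to know how few of them a given protocol can leave.

Kibble and Volovik \cite{KV} observed that a real transition spreads as a front, which has a velocity $v$ as well as a local quench time $\tau_Q$. They argued from causality that there is a threshold velocity, above which the homogeneous estimate holds. They also proposed a scaling law in which the defect spacing behind a slow front grows as $1/v$. Studies of the Ginzburg--Landau equation later found a much stronger suppression \cite{DLZ,KT}; see the review \cite{Review}.

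The closest work to ours is that of Dziarmaga and Rams \cite{DR}, who treated the quantum Ising chain in the long-wavelength approximation. There the speed of sound is $2$. For $v>2$ they found the homogeneous density $n_0$ reduced by a factor $(1-4/v^2)^{3/4}$, and for $v<2$ no defects at all. They noted that the approximation fails as $v\to2$, and studied that region numerically. The same Lorentz-invariant description underlies the theory of moving Majorana modes \cite{Karzig} and of state preparation by fronts \cite{ABS,Sokolov}. The threshold is usually identified with the speed of sound or with the largest group velocity at the critical point \cite{DR,Sokolov,BA}. To our knowledge the density at and below threshold has not been calculated.

Here we solve the lattice problem. For an Ising chain whose transverse field has a small gradient $\alpha=1/(v\tau_Q)$, the defect density due to one critical point is asymptotically
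$$n\simeq\begin{cases}
n_0\,(1-4/v^2)^{3/4}, & v>2,\\[2pt]
\alpha/3\pi, & v=2,\\[2pt]
\sqrt\pi\,n_0\,(4/v^2-1)^{3/4}\,e^{-S(v)/\alpha}, & 0.7\le v<2,
\end{cases}\eqno(1.1)$$
with $S(v)$ given in Eq.~(6.1). The first line is the result of \cite{DR}; the other two are new. They follow from an exact formula valid for every slope and velocity. For general chains this formula also gives the position of the threshold and the scaling laws near it. It shows that a supersonic front can be almost free of defects.

\bigskip
\centerline{\bf 2. Defect formation without a gradient.}

Consider spinless fermions $c_j$ on an infinite chain, with on-site energy $\mu_j(t)$ and with real hopping and pairing of finite range. The spinor $\Psi_j=(c_j,-ic_j^\dagger)$ obeys
$$i\partial_t\Psi=\{[\mu_j(t)+h(p)]\sigma_z+\Delta(p)\sigma_x\}\Psi ,\eqno(2.1)$$
where $p$ is the lattice momentum, $h$ is an even trigonometric polynomial and $\Delta$ an odd one. We assume that the only zeros of $\Delta(k)$ modulo $2\pi$ are simple zeros at $0$ and $\pi$. There are then two critical points, $\mu=-h(0)$ and $\mu=-h(\pi)$. The speed of sound at the first is $c_0=\Delta'(0)$, which we take positive.

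The Ising chain $H=-\sum_j(\lambda_js^x_j+s^z_js^z_{j+1})$, with Pauli operators $s_j$, corresponds to
$$\mu_j=2\lambda_j,\qquad h=-2\cos k,\qquad \Delta=2\sin k .\eqno(2.2)$$
Anisotropic exchange and multi-spin couplings give other $h$ and $\Delta$.

As in \cite{Mukherjee}, we start from the empty chain and sweep $\mu$ from $+\infty$ to $-\infty$. The final ground state is full, so the defects are holes. In the Kramers--Wannier dual of (2.2) the exchange coupling is swept from antiferromagnetic to ferromagnetic sign, and the holes are exactly the kinks of the final ferromagnet.

For a uniform sweep at rate $|\dot\mu|$, the mode $k$ is excited with the Landau--Zener probability $\exp[-\pi\Delta(k)^2/|\dot\mu|]$. For a slow sweep the two critical points contribute separately, and the first gives \cite{D2005}
$$n_0=\frac{|\dot\mu|^{1/2}}{2\pi c_0}.\eqno(2.3)$$
In the Ising chain $|\dot\lambda|=1/\tau_Q$, so that $n_0=1/(2\pi\sqrt{2\tau_Q})$.

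\bigskip
\centerline{\bf 3. The moving front as a scattering problem.}

We now take $\mu_j=a(j-vt)$ with $a,v>0$, so that $|\dot\mu|=av$. In the Ising chain $a=2\alpha$. We shall show that the final density of holes is exactly
$$P=\frac1{2\pi v}\int_0^{2\pi v}T(E)\,dE ,\eqno(3.1)$$
where $T(E)$ is the transmission coefficient of
$$[\,ia\sigma_z\partial_k+\Delta(k)\sigma_x]\psi=(E+vk)\psi,\qquad-\infty<k<\infty .\eqno(3.2)$$

First we remove the hopping. Let $\Theta(k)$ be the odd periodic primitive of $h(k)$ minus its mean. Since $j=i\partial_k$, conjugation by $e^{i\Theta(p)/a}$ turns $aj+h(p)$ into $aj+{\rm const}$ and leaves $\Delta(p)$ unchanged. This is the usual passage from sites to Wannier--Stark orbitals. It preserves the empty state and the number of holes, and the constant only shifts the origin of time. We therefore put $h=0$. We define $P$ as the probability, averaged over a time $1/v$, that an orbital is empty long after the front has passed. The initial time is sent to $-\infty$ first.

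Displacing the lattice by a fraction of a spacing is equivalent to shifting $t$, so we may treat $z=j-vt$ as continuous. In the moving frame the evolution is generated by $K=az\sigma_z+\Delta(p)\sigma_x-vp$, and (3.2) is the equation $K\psi=E\psi$ in the momentum representation.

This is a Dirac equation in which $k$ plays the part of position. Estimate (i) below shows that as $k\to\pm\infty$ the components decouple into waves of constant modulus, the upper moving to the left and the lower to the right. Standard one-dimensional scattering theory \cite{Weidmann} therefore applies. For each $E$ there are two states of unit incident amplitude, one incident from each side, with the same $T(E)$. Together they form a complete set with measure $dE/2\pi a$.

In the empty chain $\langle\Psi\Psi^\dagger\rangle$ is the projector on the upper component. As the initial time recedes, it becomes the projector on the states $\psi_E$ incident from the right. Let $\chi(z)$ be a normalized upper spinor supported in $0\le z<1$, and put $\chi_t(z)=\chi(z+vt)$. Then
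$$P=\lim_{t\to\infty}\int|\langle\psi_E|\chi_t\rangle|^2\,\frac{dE}{2\pi a}.$$
The overlap of $\chi_t$ with the free ($\Delta=0$) waves is concentrated at $E=-avt+O(1)$, $k=O(1)$. In this region $E+vk\to-\infty$. The upper component of $\psi_E$ is there the free wave multiplied by $T^{1/2}$ and by a phase whose variation with $k$ is $O(1/t)$. The other scattering state takes the weight $1-T$, so no weight remains for other energies. Hence
$$P=\lim_{t\to\infty}\langle\chi|T(K_0-avt)|\chi\rangle,\qquad K_0=az-vp=e^{iaz^2/2v}(-vp)e^{-iaz^2/2v}.$$
The shift $k\to k+2\pi$ shows that $T$ has period $2\pi v$. Up to phases, its $m$th Fourier harmonic thus acts as a translation by $m$ sites. Only $m=0$ contributes, which gives (3.1).

Energies near $0$ belong to the critical point at $k=0$, and those near $\pi v$ to the other one. The shift $k\to k+\pi$ exchanges their roles, and in the Ising chain their contributions are equal. It is therefore enough to study
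$$n=\frac1{2\pi v}\int_{-\pi v/2}^{\pi v/2}T(E)\,dE .\eqno(3.3)$$

Put $f=\psi_1+\psi_2$ and $g=-i(\psi_1-\psi_2)$. Then (3.2) becomes the real system
$$af'=Ag,\quad ag'=-Bf,\qquad A=E+vk+\Delta,\quad B=E+vk-\Delta ,\eqno(3.4)$$
with conserved current ${\rm Im}\,\bar fg=|\psi_2|^2-|\psi_1|^2$. Let $y_\pm=(f_\pm,g_\pm)$ be the solutions of unit current which are purely right-moving at $k\to\pm\infty$. Write $y_+=b_1y_-+b_2\bar y_-$. Then $|b_1|^2-|b_2|^2=1$ and $T=|b_1|^{-2}$, so that
$$1/T=1+\tfrac14|f_+g_--g_+f_-|^2 .\eqno(3.5)$$
Since $\Delta$ is odd, $y_-(k;E)=y_+(-k;-E)$ up to a phase. Thus $T$ is even and $T(0)=1$.

We need two estimates. Below, $C$ is a positive constant independent of $a$ and $E$, which may change from line to line. The symbol $\asymp$ means equality up to such constants, and $\eta$ is a sufficiently small fixed number.

\medskip
{\it (i) Adiabatic estimate.} This is the Liouville--Green bound \cite{Olver}. Where $AB>0$, put
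$$\rho=|A/B|^{1/2},\qquad\omega=A/\rho,\qquad\theta=\rho'/2\rho,\qquad\beta=a\theta/2\omega .$$
The amplitudes $\phi_\pm=\rho^{-1/2}f\pm i\rho^{1/2}g$ obey $\phi_\pm'=\mp i(\omega/a)\phi_\pm-\theta\phi_\mp$. For the combinations $\phi_\pm\mp i\beta\phi_\mp$ the coupling cancels, up to terms of order $|\beta'|+|\beta\theta|$. By Gronwall's inequality, the $\phi_\pm$ change across an interval only by phases, with an error of order
$$V=\sup|\beta|+\int(|\beta'|+|\beta\theta|)\,dk ,\eqno(3.6)$$
provided $V$ is small.

If $V$ is small on $k\ge k_1$, we may therefore replace $y_+$ by the solution with $y(k_1)=(\rho^{1/2},i\rho^{-1/2})$, and similarly for $y_-$. This changes $b_1$, and hence $T$, by a factor $1+O(V)$. The prescription is unaffected by a constant rescaling of $f/g$. In a barrier, where $AB<0$, the same argument with $\kappa=|AB|^{1/2}$ in place of $\omega$ applies to the solution which grows in the direction of integration.

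\medskip
{\it (ii) Tunnelling estimate.} Take the state incident from the left, whose current is $T$, and put $R={\rm Re}\,\bar fg$. In a barrier $R'=(A|g|^2-B|f|^2)/a$ has a fixed sign, and its modulus is at least $2\kappa|fg|/a=2\kappa(R^2+T^2)^{1/2}/a$. Between two points of one barrier, therefore,
$$\Big|{\rm arsinh}\frac{R_2}T-{\rm arsinh}\frac{R_1}T\Big|\ge\frac2a\int_{k_1}^{k_2}\kappa\,dk .\eqno(3.7)$$

A resonance can make $R$ large, and we control this by averaging over energy. Bessel's inequality for the scattering states gives $\int dE\,|\int_Df\,dk|^2\le4\pi a|D|$ for any interval $D$, and the same for $g$. On an interval of length $\eta a$ the solution is nearly constant. For bounded $k$ and a bounded energy interval $I$ it follows that
$$\int_I(|f(k)|^2+|g(k)|^2)\,dE\le C .\eqno(3.8)$$

Suppose now that for all $E\in I$ and $k_1\le k\le k_2$ we have $AB<0$, ${\cal A}\le|A|\le C{\cal A}$ and ${\cal B}\le|B|\le C{\cal B}$. Then
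$$\int_IT\,dE\le C{\cal B}e^{-s},\qquad\hbox{provided}\quad s=\frac{(k_2-k_1)({\cal AB})^{1/2}}a\ge1 .\eqno(3.9)$$
To see this, put $x=k({\cal AB})^{1/2}/a$, $F=({\cal B/A})^{1/4}f$ and $G=({\cal A/B})^{1/4}g$. The equations become $F_x=(A/{\cal A})G$ and $G_x=-(B/{\cal B})F$. For an $x$-interval of length at most one, Bessel's inequality gives $\int dE\,|\int F\,dx|^2\le4\pi{\cal B}$.

Take an $x$-interval of length $\eta$ at either end of $[k_1,k_2]$, and let $F_0,G_0$ be the values at that end. The averages of $F$ over its two halves are $F_0+p_{1,2}G_0+O(\eta^2)(|F_0|+|G_0|)$, with $|p_1-p_2|\ge\eta/2$. These two averages therefore bound both $F_0$ and $G_0$, and so $\int_I|R|\,dE\le C{\cal B}$ at both ends. Finally (3.7) gives $T\sinh s\le\max(|R_1|,|R_2|)$, which proves (3.9).

\bigskip
\centerline{\bf 4. Fast and slow fronts.}

The velocity which separates the two regimes is
$$v_c=\sup_{k>0}\frac{|\Delta(k)|}k\ \ge c_0 .\eqno(4.1)$$
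More precisely, for fixed $v$ and $a\to0$,
$$n=n_0\,(1-c_0^2/v^2)^{3/4}[1+o(1)],\qquad v>v_c ,\eqno(4.2)$$
$$e^{-C/a}\le n\le e^{-1/(Ca)},\qquad v<v_c .\eqno(4.3)$$

Let $v<v_c$. For every $|E|\le\pi v/2$ there is a $k$ with $|\Delta(k)|>|E+vk|$. If $E\ne0$ we take $k=-E/v$, and if $E=0$ we use (4.1). By compactness, finitely many barriers of fixed size cover all these energies, and (3.9) gives the upper bound. For the lower bound, (i) confines the problem to a fixed interval of $k$. On this interval solutions grow by at most $e^{C/a}$, and (3.5) gives $T\ge e^{-C/a}$.

Next we show that, for any $v$, energies much larger than $\sqrt a$ are unimportant. For $E_1\le E\le(1+\eta)E_1$, take $-(1+\eta)E_1/v\le k\le-E_1/v$. There $|E+vk|\le\eta E_1$, while $|\Delta|\asymp E_1$. So (3.9) applies with ${\cal A}\asymp{\cal B}\asymp E_1$ and $s\asymp E_1^2/a$. Summing over a geometric sequence of $E_1$ gives, for large $M$,
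$$\int_{M\sqrt a}^{\pi v/2}T\,dE\le C\sqrt a\,e^{-M^2/C}.\eqno(4.4)$$

Now let $v>v_c$, and put $E=\sqrt a\,\epsilon$, $k=\sqrt a\,x$, with $\epsilon$ bounded. For $|x|\ge X\gg1$, both $A$ and $B$ have the sign of $k$ and modulus $\asymp|k|$. Hence $|\beta|\le Ca/k^2$ and $|\beta'|+|\beta\theta|\le Ca(|k|^{-3}+k^{-2})$, so that $V\le C(X^{-2}+\sqrt a)$. For $|x|\le X$ the system converges uniformly to
$$f_x=[\epsilon+(v+c_0)x]g,\qquad g_x=-[\epsilon+(v-c_0)x]f .$$

Put $u=|v^2-c_0^2|^{1/2}$. A rescaling of $f/g$ makes both slopes equal to $u$; this step is equivalent to the Lorentz transformation of \cite{DR,Karzig}. The result is the Dirac equation with constant mass $c_0\epsilon/u$ in a uniform field $u$. Its transmission coefficient is $\exp(-\pi\,{\rm mass}^2/{\rm field})$ \cite{Sauter}. Letting first $a\to0$ and then $X\to\infty$, we obtain
$$T(\sqrt a\,\epsilon)\to\exp(-\pi c_0^2\epsilon^2/u^3).\eqno(4.5)$$
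With (4.4) this gives $n\simeq\sqrt a\,u^{3/2}/(2\pi c_0v)$, which is (4.2).

In the Ising chain $v_c=c_0=2$. In general $v_c$ is not the largest group velocity, since that depends on $h$ and $v_c$ does not. Nor need it be the speed of sound. For example, a three-spin coupling can give $\Delta=2\sin k-\frac12\sin2k$. Here $c_0=1$, but the point $k=\pi/2$ shows that $v_c\ge4/\pi$. A front with $1<v<4/\pi$ is supersonic and yet leaves an exponentially small density. For a linear front the threshold is thus not fixed by causality at the critical point alone.

\bigskip
\centerline{\bf 5. Defect formation behind a front at threshold.}

There are two generic cases, according to whether the supremum in (4.1) is reached as $k\to0$ or at a nonzero $k$.

\medskip
{\it The sonic threshold.} Suppose that $|\Delta(k)|<c_0k$ for all $k>0$, and that $\Delta=c_0k-bk^3+O(k^5)$ with $b>0$. The Ising chain is of this type, with $b=1/3$. Put
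$$L=\Big(\frac{a^2}{2bc_0}\Big)^{1/6},\qquad v=c_0+bL^2\delta .$$
Let ${\cal T}(\epsilon,\delta)$ be the transmission coefficient, defined as in (i), of
$$F_x=xG,\qquad G_x=-(\epsilon+\delta x+x^3)F .\eqno(5.1)$$
We shall show that for fixed $\delta$ and $a\to0$,
$$n=\frac a{2\pi c_0}\Big(\frac b{2c_0}\Big)^{1/2}[\Phi(\delta)+o(1)],\qquad\Phi(\delta)=\int_{-\infty}^\infty{\cal T}(\epsilon,\delta)\,d\epsilon .\eqno(5.2)$$
The function $\Phi$ is finite and positive, and is the same for all chains of this type. Moreover
$${\cal T}(\epsilon,0)=\frac1{1+4\sinh^2(\pi\epsilon/6)},\qquad\Phi(0)=\frac4{\sqrt3}.\eqno(5.3)$$

To derive (5.2), put $k=Lx$ and $E=bL^3\epsilon$, where $bL^3=a(b/2c_0)^{1/2}$. For bounded $x$ and $\epsilon$ we have $A/(2c_0L)\to x$ and $B/(bL^3)\to\epsilon+\delta x+x^3$. With $F=f$ and $G=2c_0L^2g/a$ the system therefore converges to (5.1).

For $XL\le|k|\le1$, with $X$ large, $A$ and $B$ have the sign of $k$, with $|A|\asymp|k|$ and $|B|\asymp|k|^3$. Hence $|\beta|\le Ca/|k|^3$ and $|\beta'|+|\beta\theta|\le Ca/k^4$. The region $|k|\ge1$ contributes $O(a)$ to $V$. So $V\le C(X^{-3}+a)$, and $T\to{\cal T}$ for each $\epsilon$.

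It remains to bound the tails. Let $E_1\le E\le2E_1$, where $E_1\ge Ma$ and $E_1$ is less than a small constant. Take $-2\eta E_1^{1/3}\le k\le-\eta E_1^{1/3}$. There $-A\asymp E_1^{1/3}$. Also $B\asymp E_1>0$, because
$$|c_0k-\Delta|\le C\eta^3E_1,\qquad|(v-c_0)k|\le CM^{-2/3}E_1 .$$
Thus (3.9) applies with ${\cal B}\asymp E_1$ and $s\asymp E_1/a$. Summing over dyadic intervals, and using (4.4) for the larger energies, we find $\int_{Ma}^{\pi v/2}T\,dE\le Cae^{-M/C}$ as $a\to0$. This proves (5.2) and the finiteness of $\Phi$.

At $\delta=0$, Eq.~(5.1) reads $F_{xx}-F_x/x+(x^4+\epsilon x)F=0$. It belongs to a family familiar from the theory of Stokes multipliers \cite{Suzuki}. With $w=-2ix^3/3$, $q=\epsilon/6$ and $F=e^{-w/2}U(w)$, it becomes Kummer's equation
$$wU''+(\tfrac13-w)U'-(\tfrac16-iq)U=0 .$$
The right-moving solution at $x\to+\infty$ is Tricomi's function $U(\frac16-iq,\frac13,w)$. Near the origin \cite{DLMF},
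$$U=\frac{\Gamma(2/3)}{\Gamma(5/6-iq)}+\frac{\Gamma(-2/3)}{\Gamma(1/6-iq)}\,w^{2/3}+O(w).$$
Now $G=F_x/x$, $w^{2/3}=(2/3)^{2/3}e^{-i\pi/3}x^2$ and $\Gamma(-2/3)<0$. So $m(\epsilon)=G(0)/F(0)$ is a positive constant times $e^{2\pi i/3}\Gamma(\frac56-iq)/\Gamma(\frac16-iq)$. The reflection formula for $\Gamma$ then gives
$$m(\epsilon)=\Lambda\,e^{2\pi i/3}\sin(\tfrac\pi6-i\pi q)=\tfrac14\Lambda\big[3\sinh\pi q-\cosh\pi q+i\sqrt3\,e^{\pi q}\big],$$
where $\Lambda\propto|\Gamma(\frac56+iq)|^2$ is positive and even in $\epsilon$.

For unit current, $|F(0)|^2=1/{\rm Im}\,m$. Using $y_-(x;\epsilon)=y_+(-x;-\epsilon)$ in (3.5), we get
$$\frac1{\cal T}-1=\frac{|m(\epsilon)-m(-\epsilon)|^2}{4\,{\rm Im}\,m(\epsilon)\,{\rm Im}\,m(-\epsilon)}=4\sinh^2\pi q .$$
Since $\int_{-\infty}^\infty dx/(2\cosh x-1)=4\pi/(3\sqrt3)$, this proves (5.3).

In the Ising chain, therefore,
$$n\simeq\frac{\alpha\,\Phi(\delta)}{4\pi\sqrt3}\quad\hbox{for}\quad v=2+\Big(\frac\alpha3\Big)^{2/3}\delta,\qquad\quad n\simeq\frac\alpha{3\pi}=\frac1{6\pi\tau_Q}\quad\hbox{for}\quad v=2 .\eqno(5.4)$$
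The Kibble--Zurek exponent is doubled throughout the threshold window. For $\alpha=10^{-2}$ the unit of velocity in this window is about $0.02$. The leading-order density at $v=2$ is then $1.1\times10^{-3}$, compared with $n_0=1.6\times10^{-2}$.

\medskip
{\it The supersonic threshold.} Suppose instead that $v_c>c_0$, and that the supremum in (4.1) is attained at a single nondegenerate maximum $k_c>0$. Put $v=v_c+\zeta\sqrt a$ and $u=(v_c^2-c_0^2)^{1/2}$. Then for fixed $\zeta$,
$$\frac n{n_0}\to\Big(1-\frac{c_0^2}{v_c^2}\Big)^{3/4}{\rm erf}\Big(\frac{\sqrt\pi\,c_0k_c\max(\zeta,0)}{u^{3/2}}\Big).\eqno(5.5)$$

The only change from Section 4 occurs near $\pm k_c$. With $E=\sqrt a\,\epsilon$ we have there $|A|\asymp1$ and
$$\pm B\simeq\sqrt a\,(\zeta k_c\pm\epsilon)+{\rm const}\cdot(k\mp k_c)^2 ,$$
with a positive constant. If $|\epsilon|<\zeta k_c$, then $|\beta|\le Ca/[\sqrt a+(k\mp k_c)^2]$. These regions add only $O(\sqrt a)$ to $V$, and (4.5) still holds. If $|\epsilon|>\zeta k_c$, one of them contains a barrier with width $\asymp a^{1/4}$ and ${\cal B}\asymp\sqrt a$. Then $s\asymp a^{-1/2}$, and by (3.9) these energies are negligible. Integrating (4.5) over $|\epsilon|<\zeta k_c$ gives (5.5).

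In this case the ratio $n/n_0$, as a function of $v$, has a jump at $v_c$ in the limit $a\to0$.

\bigskip
\centerline{\bf 6. Defect formation behind a subsonic front.}

We return to the Ising chain. For fixed $0.7\le v<2$ we shall sharpen (4.3) to
$$n=\sqrt\pi\,n_0\Big(\frac4{v^2}-1\Big)^{3/4}e^{-S/\alpha}[1+o(1)],\qquad S=\int_0^{k_0}\sqrt{4\sin^2k-v^2k^2}\,dk ,\eqno(6.1)$$
where $k_0\in(0,\pi)$ solves $2\sin k_0=vk_0$.

The lower limit on $v$ excludes further barriers beyond $k=\pi$. Indeed $2|\sin x|<0.7(x+\pi/2)$ for $x\ge0$. So for $k\ge\pi$ and $|E|\le\pi v/2$ both $A$ and $B$ are positive and $\asymp k$, and $V=O(a)$. Since $\rho(\pi)=1$, estimate (i) lets us replace $y_+$ by the solution $y_E=(f_E,g_E)$ with $y_E(\pi)=(1,i)$, and $y_-(k)$ by $y_{-E}(-k)$.

From (3.4),
$$(f_Eg_{-E}-g_Ef_{-E})'=\frac{2E}a\,(f_Ef_{-E}+g_Eg_{-E}),$$
and the bracket on the left vanishes at $k=\pi$. Hence (3.5) becomes
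$$T=\frac{1+O(a)}{1+E^2|N(E)|^2/a^2},\qquad N(E)=\int_0^\pi(f_Ef_{-E}+g_Eg_{-E})\,dk .\eqno(6.2)$$

Let $-\pi v/2\le E\le a^{3/4}$. The function $B$ is convex on $(0,\pi)$, and its last zero $k_+(E)$ is simple, with $k_+(0)=k_0$. Near this zero $A>0$, and in the variable $\int A\,dk$ the system is a Schr\"odinger equation with a simple turning point. The uniform Airy approximation (\cite{Olver}, Chap.~11) then gives three facts about a right-moving solution of unit current:

(a) At $k_+$ one has $|fg|\le C$.

(b) Near and beyond $k_+$ the solution is bounded by $Ca^{-1/6}$, multiplied inside the barrier by $\exp(\int_k^{k_+}\kappa\,dk/a)$.

(c) At a fixed distance inside the barrier it equals $(\rho^{1/2},-\rho^{-1/2})\exp(\int_k^{k_+}\kappa\,dk/a)$, up to a phase and a relative error $O(a)$.

\medskip
{\it The central resonance.} Let $|E|\le a^{3/4}$. By (i), the form (c) persists down to $k=a^{2/5}$, because $A\asymp|B|\asymp k$ in this range and $V=O(a^{1/5})$.

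On $0\le k\le a^{2/5}$ we compare with the system having $A=(2+v)k$ and $B=-(2-v)k$. Its solutions are $(1,\mp r)e^{\mp uk^2/2a}$, where
$$u=(4-v^2)^{1/2},\qquad r=\Big(\frac{2-v}{2+v}\Big)^{1/2}.$$
The neglected coefficients are $O(|E|+k^3)/a$, and their integral over this interval is $O(a^{3/20})$. We are following the solution which grows towards $k=0$, so Gronwall's inequality gives, uniformly on the interval,
$$y_E=C_E\,e^{-uk^2/2a}[(1,-r)+o(1)],\qquad|C_E|^2=\frac{1+o(1)}r\,e^{[2S+O(|E|)]/a}.$$
In the exponent we have used the fact that $\partial_E\kappa=-(E+vk)/\kappa$ is uniformly integrable over $(a^{2/5},k_+)$.

The part of $N$ from $k>a^{2/5}$ is smaller by a factor $a^{-C}\exp(-a^{-1/5}/C)$. Since $(1+r^2)/r=4/u$, the remaining Gaussian integral gives
$$\frac{|N(E)|}a=\frac{1+o(1)}\gamma\,e^{O(|E|/a)},\qquad\gamma=\frac{u^{3/2}}2\Big(\frac a\pi\Big)^{1/2}e^{-2S/a}.\eqno(6.3)$$
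For $|E|\le a^2$, therefore, $T$ is asymptotically the Lorentzian $1/(1+E^2/\gamma^2)$, and its integral is $\pi\gamma[1+o(1)]$. For $a^2\le|E|\le a^{3/4}$ we have $T\le C\gamma^2E^{-2}\exp(Ca^{-1/4})$. This contributes $o(\gamma)$, because $\gamma$ is exponentially small in $1/a$.

\medskip
{\it The other resonances.} Since $T$ is even, it suffices to take $-\pi v/2\le E\le-a^{3/4}$. There is one barrier $(k_-,k_+)$ at positive $k$, and we denote its action $\int\kappa\,dk$ by $S_E$. By (a), the state incident from the left has $|R|\le CT$ at $k_+$. Then (3.7) gives
$$T\le Ce^{-2S_E/a}\,(|f(k_-)|^2+|g(k_-)|^2).$$
The point $k_-\le\pi/2$ is a zero of $A$, at which $A'\ge v$. Over an energy interval of length $a$ it thus moves by $O(a)$, a distance over which the size of the solution changes by a bounded factor. Applying (3.8) to each such interval, we find that these energies contribute at most $(C/a)\exp(-2\min S_E/a)$ to $\int T\,dE$.

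It remains to bound $S_E$ from below. For $k\ge|E|/v$ we have $\kappa^2\ge4\sin^2k-v^2k^2+|E|vk$, while the interval $k<|E|/v$ contributes only $O(E^2)$ to $S$. So $S_E\ge S+|E|/C$ for small $|E|$. Furthermore, $2S_E$ is the area of the section at height $E$ of the body
$$\{(k,w,E):\ 0\le k\le\pi,\ [w^2+(E+vk)^2]^{1/2}\le2\sin k\}.$$
This body is convex, and is symmetric under $(k,E)\to(\pi-k,-\pi v-E)$. By Brunn's theorem, the square root of the area of parallel sections of a convex body in three dimensions is concave. So $S_E$ does not decrease as $E$ goes from $0$ to $-\pi v/2$. Hence $\min S_E\ge S+a^{3/4}/C$, and the contribution is again $o(\gamma)$.

Altogether $n=(\gamma/2v)[1+o(1)]$, which is (6.1).

\medskip
The central resonance is the Majorana zero mode which is bound to the front in the continuum theory \cite{DR,Karzig}. On the lattice the curve $2\sin k$ bends below the line $vk$ at $k_0$. The mode can then escape by tunnelling in momentum space, and the front emits defects at the rate $nv=\gamma/2$.

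Near the speed of sound $S\simeq(4-v^2)^{3/2}/4$. Written in the variable $\delta$ of (5.4), Eqs.~(4.2) and (6.1) correspond to $\Phi\simeq2\delta^{3/4}$ and $\Phi\simeq2\sqrt\pi\,|\delta|^{3/4}\exp(-\frac23|\delta|^{3/2})$ respectively. The slope drops out in both cases, as it must if the three regimes are to match. We offer this only as a check, and have not proved that the limits commute.

\bigskip
\centerline{\bf 7. Conclusion.}

For free-fermion chains the defect density behind a linear front is exactly the mean transmission coefficient of a Dirac equation in momentum space. The two regimes proposed in \cite{KV} are separated by $v_c=\sup|\Delta(k)/k|$, which may exceed the speed of sound. The scaling form in which the defect spacing is $\tau_Q^{1/2}$ times a function of $v$ holds only above $v_c$. At the threshold of the Ising chain the spacing is $6\pi\tau_Q$. Below it the spacing is finite for every slope, but grows exponentially with $\tau_Q$.

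These results concern the steady state behind a strictly linear front at zero temperature. The exponent and prefactor in (6.1) have been established for $v\ge0.7$; for slower fronts we have the bounds (4.3). We have not treated curved profiles, interactions between quasiparticles, or thermal transitions such as those of $^3$He.

\end{document}
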